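\documentclass[12pt]{article}

\usepackage{amsthm,amsmath,amsfonts}
\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage{times}
\numberwithin{equation}{section}
\newcommand{\R}{{\bf R}}

\title{A short proof of the stability of 2D incompressible flows in $\R^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\bf Abstract.} Mucha proved that a class of large solutions to the Navier--Stokes
equations in $\R^3$, modelled on planar flows, is stable when either the initial
perturbation or its $z$-derivative is small in $L_2$. We derive both cases from one
weighted energy inequality and the linear estimate for the Stokes system. The proof
gives an explicit smallness condition in which the initial perturbation enters only
through these two $L_2$-norms.

\section{Introduction}

Large regular solutions to the three dimensional Navier--Stokes equations can be
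obtained by perturbing planar flows. Ponce, Racke, Sideris and Titi \cite{prst} did
this for perturbations small in $H^1$. Rougher perturbations in the periodic setting
were treated by Gallagher \cite{gal} and Iftimie \cite{ift}, and weak solutions by
Bardos et al.\ \cite{bar}. In the whole space Mucha \cite{mu} admitted basic flows
depending on all three variables, and perturbations which are large in $H^1$. Our aim
is a simpler proof of his theorem.

Put $\Omega_T=\R^3\times(0,T)$ and $\bar x=(x,y,z)$. We study the system
\begin{equation}\label{ns}
v_{,t}+v\cdot\nabla v-\nu\Delta v+\nabla p=F,\qquad {\rm div}\,v=0,\qquad
v|_{t=0}=v_0,
\end{equation}
where $\nu>0$ and a comma stands for a partial derivative. If $w$ is a given solution
with the same force, then $v=w+u$ solves (\ref{ns}) exactly when, with a new pressure,
\begin{equation}\label{per}
u_{,t}+v\cdot\nabla u-\nu\Delta u+\nabla p=-u\cdot\nabla w,\qquad {\rm div}\,u=0,
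\qquad u|_{t=0}=u_0:=v_0-w|_{t=0}.
\end{equation}
We write $\|\cdot\|_q$ for the norm of $L_q(\R^3)$, and
$$
[h]=\mathop{\rm ess\,sup}_{z\in\R}\Big(\int_{\R^2}|h(x,y,z)|^2\,dxdy\Big)^{1/2}.
$$

{\it {\bf Definition.} A smooth global solution $w$ of (\ref{ns}) belongs to the class
$\Xi$ if
\begin{equation}\label{xi}
A:=\int_0^\infty[\nabla w(t)]^2\,dt<\infty
\qquad\mbox{and}\qquad
M:=\sup_{\Omega_\infty}\big(|w|+|\nabla w|\big)<\infty.
\end{equation}
}

This covers the flows of \cite{mu}. There the supremum over $z$ is taken inside the
integral over $\R^2$, which is a stronger requirement than $A<\infty$. The bound
$M<\infty$ is part of what ``smooth'' means in \cite{mu}: the norm of $w$ in
$W^1_\infty(\Omega_\infty)$ enters its estimates (5.9)--(5.10).

Let $Y_2=H^1(\R^3)$ and $Y_4=W^{3/2}_4(\R^3)$, and let $Y$ be the space of divergence
free fields in $Y_2\cap Y_4$, with the sum of the two norms. The space
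$W^{2,1}_q(\Omega_T)$ consists of the $u$ with
$u,\nabla u,\nabla^2u,u_{,t}\in L_q(\Omega_T)$, and we set
$$
\langle u\rangle_T=\|u_{,t}\|_{L_4(\Omega_T)}+\|\nabla^2u\|_{L_4(\Omega_T)}.
$$
The following is Theorem 1 of \cite{mu}. As in that paper, the required smallness
depends on $w$ and on the size of $u_0$.

\smallskip

{\it {\bf Theorem 1.} Let $w\in\Xi$ and $R>0$. There is $\delta=\delta(\nu,A,M,R)>0$
with the following property. Suppose that $u_0\in Y$, $\|u_0\|_{H^1}\le R$, and that
either

\smallskip

(i) \ $\|u_0\|_2\le\delta$, \ or

\smallskip

(ii) \ $\|u_{0,z}\|_2\le\delta$, \ $\|w_{,z}\|_{L_5(\Omega_\infty)}\le\delta$ \ and \
$\|\nabla w_{,z}\|_{L_{5/2}(\Omega_\infty)}\le\delta$.

\smallskip

\noindent
Then (\ref{ns}) has a global regular solution $v=w+u$, where
$u\in W^{2,1}_4(\Omega_\infty)$ solves (\ref{per}) and
\begin{equation}\label{main}
\langle u\rangle_\infty\le C(\nu,A,M)\,\|u_0\|_Y.
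\end{equation}
For every finite $T$, $u$ is the only solution of (\ref{per}) in $W^{2,1}_4(\Omega_T)$.}

\smallskip

The original proof estimates $u$ and $u_{,z}$ in two separate lemmas. They rest on
interpolation with $BMO$ in mixed norm spaces and on an approximation of $|\nabla w|$
by functions from $L_1(0,\infty;L_\infty)$. The bound for $\langle u\rangle_T$ then
comes from parabolic imbeddings and a quadratic inequality, in one way for (i) and in
another for (ii).

We use none of these devices. A single energy inequality for the pair
$(\lambda^{1/2}u,\lambda^{-1/2}u_{,z})$, with a suitable weight $\lambda$, keeps $[u]$
small in both cases. The convective term is at most $C[u]\,\|\nabla^2u\|_4$ in $L_4$,
so the Stokes estimate absorbs it at once.

Several ingredients are borrowed. Differentiation in $z$, and the final use of the
$L_4$ Stokes estimate with the splitting $L_{12}\times L_6$, come from \cite{mu}.
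Applying Ladyzhenskaya's inequality \cite{lad} on each horizontal plane and then
Gronwall's lemma is the argument of \cite{bar}, and the quantity $A$ occurs in
Gronwall estimates in \cite{lz}. For $w=0$, smallness of $\|u_0\|_2\|u_{0,z}\|_2$ is a
known criterion, valid even without vertical viscosity \cite{cdgg},\cite{pai}; see also
\cite[Section 2]{mu}. What we add is the weighted functional, which handles the
dependence of $w$ on $z$ and merges the two cases, and the direct passage from $[u]$ to
(\ref{main}).

Constants denoted by $C$ depend only on $\nu$, unless other arguments are shown.
Vectors and tensors carry the Euclidean norm. Section 2 collects the inequalities we
need and reduces Theorem 1 to one smallness condition. Section 3 contains the energy
estimate, and Section 4 the construction of the solution.

\section{Motivation and tools}

The scaling of the Navier--Stokes equations multiplies $\|u_0\|_2$ and $\|u_{0,z}\|_2$
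by reciprocal factors. So for $w=0$ only their product can matter, and (i) and (ii) are
two ways of making it small. If $w$ depends on $z$, then $u$ acts as a source for
$u_{,z}$. We measure this effect by the number $\sigma\ge0$ given by
$$
\sigma^4=\int_0^\infty\big[\,|w_{,z}(t)|^2\big]^2\,dt .
$$
Clearly $\sigma^4\le M^2A$, and $\sigma=0$ for planar flows. We shall prove the
following.

\smallskip

{\it {\bf Theorem 2.} There is $\kappa=\kappa(\nu)>0$ such that the conclusions of
Theorem 1 hold for all $w\in\Xi$ and $u_0\in Y$ satisfying
\begin{equation}\label{small}
S:=\|u_0\|_2\big(\|u_{0,z}\|_2+\sigma\|u_0\|_2\big)\le\kappa^{-1}e^{-\kappa A}.
\end{equation}
}

We use four classical Gagliardo--Nirenberg inequalities \cite{nir}, the first of which
is Ladyzhenskaya's:
\begin{align}
\|h\|_{L_4}^2&\le C\|h\|_{L_2}\|\nabla h\|_{L_2}, &
\|h\|_{L_{12}}^3&\le C\|h\|_{L_2}^2\|\nabla^2h\|_{L_4} &&\mbox{on }\R^2,\label{gn2}\\
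\|\nabla h\|_4^2&\le C\|h\|_4\|\nabla^2h\|_4, &
\|\nabla h\|_6^2&\le C\|h\|_{12}\|\nabla^2h\|_4 &&\mbox{on }\R^3.\label{gn3}
\end{align}

{\it {\bf Lemma 3.} For functions on $\R^3$ we have, with absolute constants,
\begin{align}
[h]^2&\le2\int_{\R^3}|h|\,|h_{,z}|\,d\bar x
 &&\mbox{if } h\in L_r,\ 1\le r<\infty,\ h_{,z}\in L_{1,loc},\label{a}\\
\int_{\R^3}|g|\,|h|^2\,d\bar x&\le C_0[g]\,\|h\|_2\|\nabla h\|_2
 &&\mbox{if } h\in H^1,\label{b}\\
\|h\|_4^4&\le C[h]^2\,\|\nabla h\|_2^2 &&\mbox{if } h\in H^1,\label{c}\\
\big\|\,|h|\,|\nabla h|\,\big\|_4&\le C[h]\,\|\nabla^2h\|_4
 &&\mbox{if } h\in W^2_4.\label{d}
\end{align}
}

{\bf Proof.} On almost every vertical line $\inf|h|=0$, and therefore
$|h|^2\le2\int_\R|h||h_{,z}|\,dz$ there. Integration in $x,y$ gives (\ref{a}).

On almost every horizontal plane, the Schwarz inequality and (\ref{gn2}) give
$$
\int_{\R^2}|g||h|^2\,dxdy\le C_0[g]\,\|h\|_{L_2(\R^2)}\|\nabla h\|_{L_2(\R^2)},
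$$
$$
\int_{\R^2}|h|^4\,dxdy\le C[h]^2\,\|\nabla h\|_{L_2(\R^2)}^2,\qquad
\int_{\R^2}|h|^{12}\,dxdy\le C[h]^8\,\|\nabla^2h\|_{L_4(\R^2)}^4 .
$$
Integrating in $z$ we get (\ref{b}), (\ref{c}) and
$\|h\|_{12}^3\le C[h]^2\|\nabla^2h\|_4$. The last bound and (\ref{gn3}) yield
$$
\big\|\,|h|\,|\nabla h|\,\big\|_4\le\|h\|_{12}\|\nabla h\|_6
\le C\|h\|_{12}^{3/2}\|\nabla^2h\|_4^{1/2}\le C[h]\,\|\nabla^2h\|_4 .
$$
This is (\ref{d}). \qed

\smallskip

{\bf Theorem 2 implies Theorem 1.} In case (i) we have
$S\le\delta\big(R+(M^2A)^{1/4}\delta\big)$. In case (ii), inequality (\ref{a}) for
$h=|w_{,z}|^2$ and H\"older's inequality give
$$
\sigma^4\le4\int_{\Omega_\infty}|w_{,z}|^3|w_{,zz}|\,d\bar x\,dt
\le4\|w_{,z}\|_{L_5(\Omega_\infty)}^3\|\nabla w_{,z}\|_{L_{5/2}(\Omega_\infty)}
\le4\delta^4,
$$
so $S\le\delta R(1+\sqrt2R)$. In both cases (\ref{small}) holds for small $\delta$. \qed

\smallskip

{\bf Remark.} Condition (\ref{small}) admits data with arbitrarily large $L_3$-norm, a
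feature stressed in \cite{mu}. Take a divergence free $\phi\in C_0^\infty(\R^3)$,
$\phi\neq0$, with zero third component, and put $u_0=\eta N\phi(Nx,Ny,z)$. Then $S$ is
independent of $N$ and is small for small $\eta>0$, while
$\|u_0\|_3=\eta N^{1/3}\|\phi\|_3$.

\section{Control of the $L_2$-norms of $u$ and $u_{,z}$}

For $u_0=0$ the solution is $u=0$, so we may assume $u_0\ne0$. Then also
$u_{0,z}\neq0$, since $u_0\in L_2(\R^3)$. With $C_0$ from (\ref{b}), put
$$
K=2\exp\big\{C_0^2\nu^{-1}(8A+2\nu^{-2})\big\}.
$$

{\it {\bf Lemma 4.} Let $w\in\Xi$ and $T<\infty$, and let
$u\in W^{2,1}_2(\Omega_T)\cap W^{2,1}_4(\Omega_T)$ solve (\ref{per}). If
$\sqrt{KS}<\nu/(4C_0)$, then for $0\le t\le T$
\begin{equation}\label{en}
[u(t)]^2\le KS,\qquad
\|u(t)\|_2^2+\frac\nu4\int_0^t\|\nabla u\|_2^2\,ds\le K\|u_0\|_2^2 .
\end{equation}
}

{\bf Proof.} Differentiation of (\ref{per}) in $z$ gives
\begin{equation}\label{dz}
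u_{,zt}+v\cdot\nabla u_{,z}-\nu\Delta u_{,z}+\nabla p_{,z}
=-u_{,z}\cdot\nabla v-w_{,z}\cdot\nabla u-\sum_j\partial_j(u^jw_{,z}).
\end{equation}
The fields $v$ and $\nabla w$ are bounded, $\nabla u\in L_2\cap L_4(\Omega_T)$, and
$\nabla p\in L_2(\Omega_T)$ by (\ref{per}). Hence every term of (\ref{dz}) lies in
$L_2(0,T;H^{-1})$, while $u_{,z}\in L_2(0,T;H^1)$. We may therefore test (\ref{per})
with $u$ and (\ref{dz}) with $u_{,z}$. The pressure and transport terms vanish, and we
obtain
\begin{align*}
\frac12\frac d{dt}\|u\|_2^2+\nu\|\nabla u\|_2^2
&\le\int_{\R^3}|\nabla w||u|^2\,d\bar x,\\
\frac12\frac d{dt}\|u_{,z}\|_2^2+\nu\|\nabla u_{,z}\|_2^2
&\le\int_{\R^3}\Big\{\big(|\nabla w|+|\nabla u|\big)|u_{,z}|^2
+|w_{,z}|\big(|\nabla u||u_{,z}|+|u||\nabla u_{,z}|\big)\Big\}\,d\bar x .
\end{align*}

Now set
$$
\lambda=\sigma+\frac{\|u_{0,z}\|_2}{\|u_0\|_2},\qquad
U=\big(\lambda^{1/2}u,\ \lambda^{-1/2}u_{,z}\big).
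$$
Then $S=\lambda\|u_0\|_2^2$ and $\|U(0)\|_2^2\le2S$. The Schwarz inequality and
(\ref{a}) give
\begin{equation}\label{U}
|\nabla u||u_{,z}|+|u||\nabla u_{,z}|\le|U||\nabla U|,\qquad
[u]\le\|U\|_2,\qquad[\nabla u]\le\|\nabla U\|_2 .
\end{equation}
Add the two energy inequalities with the weights $2\lambda$ and $2\lambda^{-1}$, and use
$$
2\lambda^{-1}|w_{,z}||U||\nabla U|\le\nu|\nabla U|^2+\nu^{-1}\lambda^{-2}|w_{,z}|^2|U|^2 .
$$
With $g=2|\nabla w|+\nu^{-1}\lambda^{-2}|w_{,z}|^2$ we find, by (\ref{b}) and (\ref{U}),
\begin{equation}\label{key}
\frac d{dt}\|U\|_2^2+\nu\|\nabla U\|_2^2
\le\int_{\R^3}\big(2|\nabla u|+g\big)|U|^2\,d\bar x
\le C_0\big(2\|\nabla U\|_2+[g]\big)\|U\|_2\|\nabla U\|_2 .
\end{equation}

As long as $\|U\|_2\le\nu/(4C_0)$, inequality (\ref{key}) implies
$$
\frac d{dt}\|U\|_2^2+\frac\nu4\|\nabla U\|_2^2\le C_0^2\nu^{-1}[g]^2\,\|U\|_2^2 .
$$
Since $\lambda\ge\sigma$, we have $\int_0^\infty[g]^2\,dt\le8A+2\nu^{-2}$. So Gronwall's
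lemma gives
\begin{equation}\label{gr}
\|U(t)\|_2^2+\frac\nu4\int_0^t\|\nabla U\|_2^2\,ds\le KS .
\end{equation}
The function $\|U(t)\|_2$ is continuous and starts below $\nu/(4C_0)$. By (\ref{gr}) it
cannot reach this value, so (\ref{gr}) holds on $[0,T]$. The first bound in (\ref{en})
follows from (\ref{U}), and the second on dividing (\ref{gr}) by $\lambda$. \qed

\section{The existence}

We recall the classical linear theory; see \cite{sol},\cite{gs}, and
\cite[Chap.~III.4]{am} for the traces. Let $q\in\{2,4\}$ and $T<\infty$. Then
$W^{2,1}_q(\Omega_T)\subset C([0,T];Y_q)$. For $f\in L_q(\Omega_T)$ and divergence free
$u_0\in Y_q$, the Stokes problem
\begin{equation}\label{st}
u_{,t}-\nu\Delta u+\nabla p=f,\qquad{\rm div}\,u=0,\qquad u|_{t=0}=u_0
\end{equation}
has exactly one solution $u\in W^{2,1}_q(\Omega_T)$, $\nabla p\in L_q(\Omega_T)$, and
\begin{align}
\|u_{,t}\|_{L_q(\Omega_T)}+\|\nabla^2u\|_{L_q(\Omega_T)}
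&\le C\big(\|f\|_{L_q(\Omega_T)}+\|u_0\|_{Y_q}\big),\label{mr}\\
\sup_{0\le t\le T}\|u(t)\|_{Y_q}
&\le C(\nu,T)\big(\|f\|_{L_q(\Omega_T)}+\|u_0\|_{Y_q}\big).\label{tr}
\end{align}
The constant in (\ref{mr}) is independent of $T$, and the one in (\ref{tr}) is
nondecreasing in $T$. The solution is given by Duhamel's formula, so it is the same for
both values of $q$ when the data belong to both classes.

\smallskip

{\bf Proof of Theorem 2.} System (\ref{per}) is (\ref{st}) with
$$
f=f(u):=-u\cdot\nabla u-w\cdot\nabla u-u\cdot\nabla w .
$$

{\it Local solution and uniqueness.} The imbeddings $Y_2\subset L_4$ and
$Y_4\subset W^1_4\subset L_\infty$ give, at each time,
\begin{equation}\label{lip}
\|f(u)-f(u')\|_q\le C\big(M+\|u\|_{Y_4}+\|u'\|_{Y_4}\big)\|u-u'\|_{Y_q},
\qquad q=2,4.
\end{equation}
Consider the map sending $u$ to the solution of (\ref{st}) with force $f(u)$. For
$T\le1$ the time integration in (\ref{tr}) gains a factor $T^{1/4}$. Hence this map is a
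contraction of a ball of radius $C\|u_0\|_Y$ in $C([0,T];Y)$, provided
$T^{1/4}(M+\|u_0\|_Y)$ is small. Its fixed point solves (\ref{per}) and belongs to
$W^{2,1}_2\cap W^{2,1}_4(\Omega_T)$. The same estimate with $q=4$ alone shows that two
solutions from $W^{2,1}_4(\Omega_T)$ coincide on successive short intervals, and so on
all of $[0,T]$.

We thus have a unique solution on a maximal interval $[0,T^*)$. If $T^*<\infty$, then
$\|u(t)\|_Y$ is unbounded on this interval, because the local existence time depends
only on $\nu$, $M$ and a bound for the norm of the datum.

\smallskip

{\it The estimate.} By (\ref{small}) and the definition of $K$, we have $KS\le C/\kappa$
for large $\kappa$. We take $\kappa$ so large that Lemma 4 applies. Let $T<T^*$. From
(\ref{c}) and (\ref{en}),
\begin{equation}\label{l4}
\|u\|_{L_4(\Omega_T)}^4\le CK^2S\|u_0\|_2^2\le CK^2(1+\sigma)\|u_0\|_Y^4 .
\end{equation}
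From (\ref{d}), (\ref{en}) and the first inequality in (\ref{gn3}),
$$
\|f(u)\|_4\le C\sqrt{KS}\,\|\nabla^2u\|_4+CM\|u\|_4^{1/2}\|\nabla^2u\|_4^{1/2}+M\|u\|_4 .
$$
Inserting this into (\ref{mr}) and using Young's inequality, we get
$$
\langle u\rangle_T\le\Big(C\sqrt{KS}+\frac14\Big)\langle u\rangle_T
+C(M+M^2)\|u\|_{L_4(\Omega_T)}+C\|u_0\|_Y .
$$
Fix $\kappa=\kappa(\nu)$ so that also $C\sqrt{KS}\le1/4$. The term $\langle u\rangle_T$
is finite, so it can be absorbed. With (\ref{l4}) and $\sigma^4\le M^2A$ we conclude
that
\begin{equation}\label{fin}
\|u\|_{L_4(\Omega_T)}+\langle u\rangle_T\le C(\nu,A,M)\,\|u_0\|_Y
\qquad\mbox{for all }T<T^* .
\end{equation}

{\it Continuation.} Suppose that $T^*<\infty$. By (\ref{fin}),
$u\in W^{2,1}_4(\Omega_{T^*})$, so $\|u(t)\|_{Y_4}$ is bounded on $[0,T^*)$. Then
(\ref{lip}) with $u'=0$ and $q=2$, together with (\ref{en}), gives
$f(u)\in L_2(\Omega_{T^*})$. By (\ref{tr}), $\|u(t)\|_{Y_2}$ is bounded too, which
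contradicts the maximality of $T^*$. Hence $T^*=\infty$. Letting $T\to\infty$ in
(\ref{fin}) we obtain $u\in W^{2,1}_4(\Omega_\infty)$ and (\ref{main}). This proves
Theorem 2, and with it Theorem 1. \qed

\end{document}
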